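# A short proof of the zero dissipation limit to a rarefaction wave with vacuum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Wang and Wang proved that a rarefaction wave adjacent to vacuum is a limit of global smooth solutions of the one-dimensional full Navier–Stokes equations with viscosity and heat conductivity proportional to $\epsilon\theta^\alpha$. We give a short proof. Its main step is one differential inequality for the normalized gradient of the solution itself, in which the background wave does not appear. The proof also triples the exponent in the convergence rate and removes the logarithm.

## 1. The result

Fix $\gamma>1$ and $\alpha,\kappa>0$, and write
$$R=\gamma-1,\quad \beta=\alpha R,\quad p=R\rho\theta,\quad \mu=\theta^\alpha,\quad \sigma=\sqrt\theta,\quad D=\partial_t+u\partial_x .$$
For smooth solutions with $\rho,\theta>0$, the Navier–Stokes equations of an ideal polytropic gas are
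$$
D\rho+\rho u_x=0,\qquad
\rho Du+p_x=\epsilon(\mu u_x)_x,\qquad
\rho D\theta+pu_x=\epsilon\kappa(\mu\theta_x)_x+\epsilon\mu u_x^2. \tag{1}
$$
This is the normalization of [LWW], where also $\kappa=1$.

Fix a state $(\rho_+,u_+,\theta_+)$ with $\rho_+,\theta_+>0$. Put $u_-=u_+-2\sqrt{\gamma\theta_+/R}$ and $w_+=u_++\sqrt{\gamma R\theta_+}$. The 3-rarefaction curve from vacuum to this state is parametrized by the characteristic speed $w=u+\sqrt{\gamma R\theta}\in[u_-,w_+]$:
$$
u=u_-+\frac{2(w-u_-)}{\gamma+1},\qquad
\sigma=\sqrt{\frac R\gamma}\,\frac{w-u_-}{\gamma+1},\qquad
\rho=\rho_+\Big(\frac{\theta}{\theta_+}\Big)^{1/R}. \tag{2}
$$
Let $\mathcal M(w)$ be the value of $M=(\rho,\rho u,\rho\theta)$ at the state (2), and let $w_\nu$ be the parameter at which $\rho=\nu$. Write $[\xi]_b^d$ for the point of $[b,d]$ nearest to $\xi$. The rarefaction wave with vacuum and its cut-off at density $\nu$ are
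$$M^0=\mathcal M\big([x/t]_{u_-}^{w_+}\big),\qquad M^0_\nu=\mathcal M\big([x/t]_{w_\nu}^{w_+}\big).$$
At $t=0$ they take their Riemann data.

**Theorem.** *Let*
$$a=\frac1{18\gamma+12\alpha(\gamma-1)},\qquad \nu=\epsilon^{3a}.$$
*There are $\epsilon_0,C>0$ such that, for $0<\epsilon<\epsilon_0$, system (1) has a smooth solution on $\mathbb R\times[0,\infty)$ with $\rho^\epsilon,\theta^\epsilon>0$ and the following properties.*

*(i) $M^\epsilon-M^0_\nu$ and $M^\epsilon_x$ belong to $C([0,\infty);L^2(\mathbb R))$, and $u^\epsilon_{xx},\theta^\epsilon_{xx}\in L^2(0,\infty;L^2(\mathbb R))$.*

*(ii) As $\epsilon\to0$, $M^\epsilon\to M^0$ at every point except $(0,0)$. For all $t>0$,*
$$\|M^\epsilon(t)-M^0(t)\|_{L^\infty}\le C\,(1+t^{-1/\gamma})\,\epsilon^{3a}.$$

### Previous results

Xin [X] proved the zero dissipation limit to isentropic rarefaction waves without vacuum. Huang, Li and Wang [HLW] allowed vacuum on one side, and Li and Wang [LW] treated the full system with constant coefficients.

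For system (1), Li, Wang and Wang [LWW, Theorem 1.1] proved the theorem with the weaker bound $C_l\,\epsilon^a|\ln\epsilon|$ for $t\ge l>0$. Hou, Liu, Wang and Xu [HLWX] extended their method to planar waves in three dimensions, with a smaller exponent. I know of no earlier proof simpler than the one in [LWW].

**A correction to the printed statement.** In [LWW], the first assertion of (i) is printed with $M^0$ in place of $M^0_\nu$. This is a slip. The solutions constructed there (see their initial data (3.1)) have density tending to the positive cut-off value as $x\to-\infty$, so $M^\epsilon-M^0$ is not square integrable on the whole line. Their argument gives (i) with their cut-off wave, and that is the assertion proved here. The two versions are equivalent on every half-line $(x_0,\infty)$. Neither paper constructs solutions whose density vanishes at $-\infty$.

### What is new

The proof in [LWW] estimates the derivatives of the density, velocity and temperature perturbations separately. For the density it cancels the leading viscous term using the weight $\mu(\bar\theta)$, where $\bar\theta$ is the background temperature. It must then control the terms produced by derivatives of this weight and by $\mu(\theta)-\mu(\bar\theta)$. Altogether it treats nineteen labelled error integrals, several of them sums of many terms.

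Here we estimate the normalized gradient of the solution itself,
$$W=\Big(\frac{\rho_x}{\rho},\ \frac{u_x}{\sqrt\theta},\ \frac{\theta_x}{\theta}\Big).$$
Its equations have a constant symmetrizer and contain no background terms. One computation therefore controls all three derivatives, with a purely superlinear right side (Lemma 3). No viscous cancellation is needed. Also, only the sign of the expansion term in the entropy identity is used, and second derivatives of the background enter only once.

The other ingredients are known, and we prove what we use:

- The cut-off comes from [HLW], and the smoothing by Burgers' equation from [MN, X].
- Lemma 2 streamlines the relative entropy step of [HLW, LWW]; see also [LYYZ].
- Symmetrization and the cross term in Lemma 4 are standard for hyperbolic–parabolic systems [K].

## 2. Setup

Constants $c,C>0$, including those in $O(\cdot)$, depend only on $\gamma,\alpha,\kappa$ and the right state. We write $\|\cdot\|$ for the $L^2(\mathbb R)$ norm and $\int$ for $\int_{\mathbb R}dx$. We often use $\|h\|_\infty^2\le\|h\|\,\|h_x\|$ for $h\in H^1$.

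We have $\epsilon=\nu^{6\gamma+4\beta}$, and we take $\nu$ small. Put
$$L=\nu^{-5\gamma-4\beta},\qquad \Gamma=\nu^{2\gamma+\beta/2}.$$
Passing to the variables $(x/\epsilon,t/\epsilon)$ leaves $M^0$ and $M_\nu^0$ unchanged and replaces $\epsilon$ by $1$ in (1). We use these variables until the last step.

### The smooth wave

Fix an even function $\omega\in C_c^\infty(-1,1)$ that is nonincreasing on $[0,1]$ and has integral $1$. Solve $w_t+ww_x=0$ with data
$$w_0(x)=w_\nu+(w_+-w_\nu)\int_{-\infty}^{x/L}\omega(s)\,ds .$$
On the characteristic $x=y+tw_0(y)$ we have $w=w_0(y)$ and $w_x=w_0'(y)/(1+tw_0'(y))$. Thus $w_x$ is nonnegative, compactly supported and unimodal, and
$$
\|w_{xx}\|_{L^1}=2\|w_x\|_\infty\le\frac C{L+t},\qquad
\big|w-[x/t]_{w_\nu}^{w_+}\big|\le \frac Lt. \tag{3}
$$
For the second bound, note that the difference is at most $|y|/t$ and vanishes when $|y|\ge L$.

Let $(\bar\rho,\bar u,\bar\theta)$ be the state (2) with parameter $w(x,t)$. Bars will denote quantities evaluated at this state. Both $\bar u$ and $\bar\sigma$ are increasing affine functions of $w$. Hence $\bar X:=\bar\rho_x/\bar\rho$ is a positive constant multiple of $w_x/\bar\sigma$, and
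$$\bar\theta_x=R\bar\theta\bar X=\sqrt{R\bar\theta/\gamma}\;\bar u_x. \tag{4}$$
Since $\bar\sigma\ge c\nu^{R/2}$ and $\int\bar\sigma_x/\bar\sigma^2\le C\nu^{-R/2}$, (3) gives
$$\|\bar X\|_\infty+\|\bar X\|^2\le \frac{C\nu^{-R/2}}{L+t}\le C\nu\Gamma. \tag{5}$$

### The solution

We solve (1) with initial data $(\bar\rho,\bar u,\bar\theta)(\cdot,0)$. The local theory is classical [VK, K] and is taken for granted in [LWW]. The appendix proves it in the following form.

**Lemma 1.** *Write $U=(\log\rho,u,\log\theta)$. There is a smooth solution on a maximal interval $[0,T_*)$, with $U-U(0)\in C^1([0,T_*);H^j)$ for all $j$. If $T_*<\infty$, then*
$$\sup_{t<T_*}\big(\|U\|_\infty+\|U_x\|\big)+\int_0^{T_*}\|(u,\log\theta)_{xx}\|^2dt=\infty .$$

This regularity justifies all the integrations by parts below.

We measure the perturbation by
$$r=\log(\rho/\bar\rho),\qquad \psi=u-\bar u,\qquad z=\log(\theta/\bar\theta).$$
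We also put $V=(u,2\sqrt\kappa\,\sigma)$ and $\Psi=V-\bar V$. The functions $r,\psi,z,\Psi$ vanish at $t=0$. For the gradient we write
$$W=(X,Y,Z)=\Big(\frac{\rho_x}\rho,\frac{u_x}\sigma,\frac{\theta_x}\theta\Big),\qquad N=(Y,Z),\qquad k=\frac\mu\rho,$$
$$G=\frac12\int(RX^2+Y^2+Z^2),\qquad P=\int k\big(|N_x|^2+|N|^4\big).$$

On functions of $w$ we have $D=(\psi-\sqrt{\gamma R\bar\theta}\,)\partial_x$. So (4) gives
$$
D\log\bar\rho=\psi\bar X-\bar u_x,\qquad
D\bar u=\psi\bar u_x-\gamma\bar\theta_x,\qquad
D\bar\theta=\psi\bar\theta_x-R\bar\theta\bar u_x. \tag{6}
$$

## 3. Three estimates

In this section we assume that, on an interval $[0,T]$ with $T<T_*$,
$$|r|\le1,\qquad |z|\le 1,\qquad G\le\Gamma. \tag{H}$$
Then $\rho$ and $\theta$ are comparable to $\bar\rho$ and $\bar\theta$, so
$$c\nu\le\rho\le C,\qquad c\nu^R\le\theta\le C,\qquad c\nu^\beta\le\mu\le C,\qquad c\nu^\beta\le k\le C/\nu. \tag{7}$$
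No constant below depends on $T$.

**Lemma 2 (relative entropy).** *Under (H),*
$$\sup_{[0,T]}\Big(\nu\|\psi\|^2+\nu^\gamma\|(r,z)\|^2\Big)+\int_0^T\|\Psi_x\|^2dt\le C\Gamma .$$

*Proof.* Let $\Phi(s)=e^s-1-s$ and $S=z-Rr$, and put
$$\Pi=\bar\theta\big(\Phi(z)+R\Phi(-r)\big)=\theta-(\gamma+S)\bar\theta+\bar p/\rho,\qquad E=\int\rho\Big(\frac{\psi^2}2+\Pi\Big).$$
For $|s|\le1$ we have $\Phi(s)\ge s^2/4$. With the Cauchy–Schwarz inequality this gives
$$\Pi\ge\frac{\bar\theta}4(z^2+Rr^2)\ge\frac{\bar\theta S^2}{4\gamma}. \tag{8}$$
In particular $\nu\|\psi\|^2+\nu^\gamma\|(r,z)\|^2\le CE$. Since $|\Psi|\le C|(\psi,z)|$, also $\|\Psi\|^2\le C\nu^{-\gamma}E$.

Write $A=(\mu u_x)_x$, $B=\kappa(\mu\theta_x)_x+\mu u_x^2$ and $q=\bar\sigma/\sigma$. The function $S$ differs from $\log\theta-R\log\rho$ by a constant, so $\rho\theta DS=B$. From (1) and (6),
$$
\begin{aligned}
\rho D(\psi^2/2)&=\psi(A-p_x)-\rho\psi^2\bar u_x+\gamma\rho\psi\bar\theta_x,\\
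\rho D\big(\theta-(\gamma+S)\bar\theta\big)&=(1-q^2)B-pu_x-\rho(\gamma+S)(\psi\bar\theta_x-R\bar\theta\bar u_x),\\
\rho D(\bar p/\rho)&=(\psi\bar p)_x-R\bar p\bar u_x .
\end{aligned}
$$
Add these, integrate, and use (4):
$$E'+\int\rho\bar u_x\Big(\psi^2+R\Pi+\sqrt{R\bar\theta/\gamma}\;\psi S\Big)=\int\big(\psi A+(1-q^2)B\big).$$
By (8), the bracket on the left is at least $\big(\psi+\frac12\sqrt{R\bar\theta/\gamma}\,S\big)^2$. Since $\bar u_x\ge0$, we may drop that integral. Integrating by parts on the right gives $E'+\int\Delta\le0$, where
$$
\begin{aligned}
\Delta&=\mu\big[q^2u_x^2-u_x\bar u_x+4\kappa(q^2\sigma_x^2-q\sigma_x\bar\sigma_x)\big]\\
&=\mu q^2\,V_x\cdot\Psi_x+O\big(\bar\mu|q-1|\,|V_x|\,w_x\big).
\end{aligned}
$$
Now $V_x=\Psi_x+\bar V_x$, $\mu q^2=\bar\mu q^{2-2\alpha}$ and $c\le q\le C$. Young's inequality therefore gives
$$\Delta\ge c\bar\mu|\Psi_x|^2+\bar\mu\bar V_x\cdot\Psi_x-C\bar\mu|q-1|w_x^2 .$$
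We have $|q-1|\le C|\Psi|/\bar\sigma$, and $\bar\mu w_x/\bar\sigma$ is a positive constant multiple of $\bar\mu_x$. Integrate the middle term by parts, and use (3) and $\int\bar\mu_x\le C$:
$$E'+c\nu^\beta\|\Psi_x\|^2\le C\|\Psi\|_\infty\int\big(|w_{xx}|+\bar\mu_xw_x\big)\le\frac{C\|\Psi\|_\infty}{L+t}.$$
Since $\|\Psi\|_\infty^4\le C\nu^{-\gamma}E\|\Psi_x\|^2$, Young's inequality yields
$$E'+c\nu^\beta\|\Psi_x\|^2\le C(\nu^{-\gamma-\beta}E)^{1/3}(L+t)^{-4/3}.$$
Let $E_T=\sup_{[0,T]}E+\nu^\beta\int_0^T\|\Psi_x\|^2dt$. As $E(0)=0$, integration gives $E_T\le C(\nu^{-\gamma-\beta}E_T/L)^{1/3}$. Hence
$$E_T\le C(\nu^{-\gamma-\beta}/L)^{1/2}=C\nu^\beta\Gamma.\qquad\square$$

**Lemma 3 (gradient inequality).** *Under (H),*
$$G'+cP\le C\nu^{-\beta/3}G^{5/3}.$$

*Proof.* System (1) reads
$$D\log\rho=-\sigma Y,\qquad Du=-R\theta(X+Z)+\sigma f,\qquad D\log\theta=-R\sigma Y+g, \tag{9}$$
where
$$f=k\big(Y_x+(\alpha+\tfrac12)YZ\big),\qquad g=k\big(\kappa Z_x+\kappa(\alpha+1)Z^2+Y^2\big). \tag{10}$$
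Differentiate (9), using $D\partial_x=\partial_xD-\sigma Y\partial_x$ and $\sigma_x=\sigma Z/2$:
$$
\begin{aligned}
DX+\sigma Y_x&=-\sigma Y(X+\tfrac12Z),\\
DY+R\sigma(X+Z)_x&=f_x+\tfrac12(Zf-Yg)+\sigma\big[(\tfrac R2-1)Y^2-RZ(X+Z)\big],\\
DZ+R\sigma Y_x&=g_x-(1+\tfrac R2)\sigma YZ .
\end{aligned}
$$
Multiply these equations by $RX$, $Y$ and $Z$, add, and integrate. Here $\frac d{dt}\int h=\int(Dh+\sigma Yh)$. The second terms on the left combine into
$$\int R\sigma\big(Y(X+Z)\big)_x=-\frac R2\int\sigma ZY(X+Z).$$
Since $\sigma\le C$, we obtain
$$G'+\int(fY_x+gZ_x)\le C\int\Big(|N||W|^2+|N|^2(|f|+|g|)\Big).$$
By (10), $(f,g)=k(Y_x,\kappa Z_x)+O(k|N|^2)$. Young's inequality and (7) then give
$$G'+cP\le C\int\big(|N||W|^2+k|N|^4\big)\le C\big(\|N\|_\infty+\nu^{-1}\|N\|_\infty^2\big)G .$$
Insert $\|N\|_\infty^4\le C\nu^{-\beta}GP$ and apply Young's inequality again:
$$G'+cP\le C\nu^{-\beta/3}G^{5/3}+C\nu^{-2-\beta}G^3 .$$
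Because $G\le\Gamma$, the last term is at most $\nu^{8\gamma/3-2}\le1$ times the one before it. $\square$

To integrate Lemma 3 over all time, we need time integrability of $\|r_x\|^2$. Put
$$\Lambda=\sup_{[0,T]}G+\int_0^TP\,dt,\qquad Q=\|r_x\|^2+\|\Psi_x/\sigma\|^2 .$$

**Lemma 4 (density dissipation).** *Under (H),*
$$\nu^\gamma\int_0^TQ\,dt\le C(\Lambda+\nu\Gamma).$$

*Proof.* Let $J=|\Psi_x|+|\Psi|\bar X$. By Lemma 2 and (5),
$$\int_0^T\|J\|^2dt\le C\Gamma\big(1+\nu^{-\gamma-R}/L\big)\le C\Gamma.$$
Subtract (6) from (9) and use (4):
$$
\begin{aligned}
Dr&=-\psi_x-\psi\bar X=O(J),\\
D\psi+R\theta r_x-\sigma f&=-R(\theta-\bar\theta)\bar X-R(\theta-\bar\theta)_x-\psi\bar u_x=O(\sigma J).
\end{aligned}
$$
The last bound uses $w_x\le C\sigma\bar X$ and $(\theta-\bar\theta)_x=2\sigma(\sigma-\bar\sigma)_x+2(\sigma-\bar\sigma)\bar\sigma_x$.

For $I=\int\psi r_x$ it follows that
$$I'=\int(r_xD\psi-\psi_xDr)\le-\frac R2\|\sigma r_x\|^2+C\|f\|^2+C\|J\|^2. \tag{11}$$
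By (7) and (10), $\nu\|f\|^2\le CP$. Also $I(0)=0$. Since $r_x=X-\bar X$, Lemma 2 and (5) give
$$\nu|I|\le\nu^2\|\psi\|^2+\|r_x\|^2\le C(G+\nu\Gamma).$$
Multiplying (11) by $\nu$ and integrating, we get $\nu\int_0^T\|\sigma r_x\|^2dt\le C(\Lambda+\nu\Gamma)$. Finally, (7) gives $\nu^\gamma Q\le C\nu(\|\sigma r_x\|^2+\|\Psi_x\|^2)$, and Lemma 2 bounds the integral of the last term. $\square$

## 4. Proof of the theorem

**Closing the estimates.** Assume (H). We have $X=r_x+\bar X$ and $|N|\le C(|\Psi_x|/\sigma+\bar X)$. Hence
$$G\le C(Q+\|\bar X\|^2),\qquad G(0)\le C\nu\Gamma.$$
Consider separately the cases $Q\ge\|\bar X\|^2$ and $Q<\|\bar X\|^2$. Using $G\le\Gamma$ in the first, we find
$$G^{5/3}\le C\big(\Gamma^{2/3}Q+\|\bar X\|^{10/3}\big).$$
Now $\nu^{-\beta/3}\Gamma^{2/3}=\nu^{4\gamma/3}$, and by (5),
$$\nu^{-\beta/3}\int_0^\infty\|\bar X\|^{10/3}dt\le C\nu^{-\beta/3-5R/6}L^{-2/3}=C\nu^{(15\gamma+5+14\beta)/6}\le C\nu\Gamma .$$
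Integrating Lemma 3 and applying Lemma 4 therefore gives
$$\Lambda\le C\nu\Gamma+C\nu^{\gamma/3}(\Lambda+\nu\Gamma).$$
For small $\nu$, independently of $T$, we conclude that
$$\Lambda\le C\nu\Gamma. \tag{12}$$
Since $|(r,\psi,z)_x|\le C(|W|+\bar X)$, Lemma 2, (5) and (12) give
$$\|(r,\psi,z)\|_\infty^4\le C\,\nu^{-\gamma}\Gamma\cdot\nu\Gamma=C\nu^{3\gamma+1+\beta}\le C\nu^4. \tag{13}$$

**Global existence and (i).** For small $\nu$, (H) holds strictly at $t=0$, and (12)–(13) improve it strictly. By continuity, (H), (12) and (13) hold for every $T<T_*$. Moreover
$$u_{xx}=\sigma(Y_x+\tfrac12YZ),\qquad(\log\theta)_{xx}=Z_x,\qquad\theta_{xx}=\theta(Z_x+Z^2).$$
Each of these has squared $L^2$ norm at most $C\nu^{-\beta}P$. So Lemma 1 gives $T_*=\infty$, and (12) gives $u_{xx},\theta_{xx}\in L^2(0,\infty;L^2)$.

Lemma 1 also gives $M^\epsilon-M^\epsilon(0)\in C([0,\infty);H^1)$. The difference $M^\epsilon(0)-M^0_\nu(t)$ is bounded, is continuous in $t$ for $x\neq0$, and has compact support locally uniformly in $t$. It is therefore continuous with values in $L^2$. These properties are unaffected by the rescaling, so (i) holds.

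**Proof of (ii).** Return to the original variables, and write $\bar M=\mathcal M(w(x/\epsilon,t/\epsilon))$. There are three errors.

- By (13), $|M^\epsilon-\bar M|\le C\nu$.
- Each component of $\mathcal M$ is $(w-u_-)^{2/R}$ times a polynomial. So $\mathcal M$ is Hölder continuous on $[u_-,w_+]$ with exponent $1/\gamma\le\min(1,2/R)$. Since $\epsilon L=\nu^\gamma$, (3) gives $|\bar M-M^0_\nu|\le C(\epsilon L/t)^{1/\gamma}=C\nu t^{-1/\gamma}$.
- The waves $M^0_\nu$ and $M^0$ differ only where both densities are at most $\nu$. So $|M^0_\nu-M^0|\le C\nu$.

Adding these gives the stated rate, since $\nu=\epsilon^{3a}$. At $t=0$ we have $M^\epsilon=M^0_\nu$ for $|x|\ge\nu^\gamma$. Hence $M^\epsilon(x,0)\to M^0(x,0)$ for every $x\ne0$. $\blacksquare$

## Appendix. The classical local theory (Lemma 1)

Constants in this appendix may depend on the data. Write $U=(\ell,v)$ with $\ell=\log\rho$ and $v=(u,\log\theta)$. The system has the form
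$$\ell_t+u\ell_x=-u_x,\qquad v_t-K(U)v_{xx}=F:=F_1(U)U_x+F_2(U)[v_x,v_x].$$
Here $K=\operatorname{diag}(k,\kappa k)$, all coefficients are smooth, and $F_2(U)$ is bilinear.

*Existence.* Take any bounded data $U_0$ with $U_0'\in H^j$ for all $j$, and iterate starting from $U_0$. Given an iterate $\tilde U$, solve the linear parabolic equations with $K$ and $F$ evaluated at $\tilde U$. Then solve the transport equation with the new $u$.

Let $y_j=\|U_x\|_{H^j}^2$ for $j\ge1$. For $i\le j$, test $\partial_x^i$ of the parabolic equation with $-\partial_x^iv_{xx}$, and $\partial_x^{i+1}$ of the transport equation with $\partial_x^{i+1}\ell$. The Moser product and commutator inequalities give
$$
\begin{aligned}
y_j'+c\|v_{xx}\|_{H^j}^2&\le C\Big(\sum_{i\le j}\|[\partial_x^i,\tilde K]v_{xx}\|^2+\|\tilde F\|_{H^j}^2+(1+\|U_x\|_\infty)y_j\Big)\\
&\le C(1+y_1)(y_j+\tilde y_j),
\end{aligned}
$$
with constants depending only on $j$ and a bound for $\|\tilde U\|_\infty+\tilde y_1$.

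Take $j=1$ and use $\|U-U_0\|_\infty\le\int_0^t\|U_t\|_{H^1}\,ds$. The bounds $\|U-U_0\|_\infty\le1$ and $y_1\le y_1(0)+1$ then pass from each iterate to the next, on an interval whose length depends only on a bound for $\|U_0\|_\infty+y_1(0)$. On that interval, induction gives $y_j\le y_j(0)e^{C_jt}$ for all iterates.

Differences of consecutive iterates vanish initially and satisfy
$$\frac d{dt}\|\delta U\|_{H^1}^2+c\|\delta v_{xx}\|^2\le C\big(\|\delta U\|_{H^1}^2+\|\delta\tilde U\|_{H^1}^2\big).$$
So the iterates minus $U_0$ converge in $C_tH^1$, and by interpolation in every $C_tH^j$. The same estimate gives uniqueness, and the equations give regularity in time. The solution continues as long as $\|U\|_\infty+y_1$ stays bounded.

*Continuation.* Suppose that $\|U\|_\infty+\|U_x\|$ is bounded, and repeat the estimate for $j=1$ with $\tilde U=U$. We have $\|U_x\|_\infty^2\le y_1$ and $|F_x|\le C(|U_{xx}|+|U_x|^2)(1+|v_x|)$. Hence
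$$\|K_xv_{xx}\|^2+\|F\|_{H^1}^2\le C(1+\|v_{xx}\|^2)y_1 .$$
The transport equation contributes at most $C\|u_x\|_{H^1}y_1+2y_1^{1/2}\|u_{xx}\|_{H^1}$, and the last factor is absorbed by the dissipation. Thus $y_1'\le C(1+\|v_{xx}\|^2)y_1$. By Gronwall's inequality, $y_1$ is bounded on any finite interval on which $\|v_{xx}\|^2$ is integrable. $\square$
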